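# Global classical solutions for fully parabolic chemotaxis with local sensing: removing monotonicity, smallness and non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Neumann problem for $u_t=\Delta(\gamma(v)u)$, $\tau v_t=\Delta v-v+u$ in any dimension $n\ge2$. We prove that classical solutions are global for every bounded positive motility $\gamma$, and for every positive motility whose derivative is bounded from one side. These results follow from three more general criteria. One of them asks only that $\gamma$ be bounded along some sequence of intervals of fixed length tending to infinity. We also obtain new uniform-in-time bounds. The main tool is a backward-in-time estimate for the local mass of $u$.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain and let $\tau>0$. Consider

$$
u_t=\Delta(\gamma(v)u),\qquad \tau v_t=\Delta v-v+u,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega, \tag{1.1}
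$$

with initial data $(u_0,v_0)$. Throughout, we assume

$$
0<\gamma\in C^3([0,\infty)),\qquad 0\le u_0,v_0\in W^{1,p_0}(\Omega)\ \text{ for some }p_0>n,\qquad u_0\not\equiv0 .
$$

### Previous results

Fujie and Senba [FS] proved that classical solutions are global when $n\ge3$, $\tau=1$, $\gamma'\le0$ and $\gamma(s)\to0$ as $s\to\infty$. The planar case is due to Fujie and Jiang [FJ]. To my knowledge, the best results now available in arbitrary dimension are the following.

* **(K1)** If $\limsup_{s\to\infty}\gamma(s)<1/\tau$, solutions are global. This is due to Xiao and Jiang [XJ, Theorem 1.1], extending [FJ, FS, JLZ].
* **(K2)** If $0<\inf\gamma\le\sup\gamma<\infty$, solutions are global and bounded [XJ, Theorem 1.2]. An earlier planar result is in [TW].
* **(K3)** If $\liminf_{s\to\infty}\gamma(s)>1/\tau$, solutions are global and bounded. This is due to Jiang and Laurençot [JL2].

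Thus a motility that degenerates or is unbounded has had to stay eventually on one side of $1/\tau$. Even a general bounded motility is not covered, although boundedness of $\gamma$ is known to suffice when $\tau=0$. The introduction of [XJ] discusses this difference.

### New results

Put $\gamma^*(s)=1+\max_{[0,s]}\gamma$ and $w=(1-\Delta)^{-1}u$, with Neumann boundary conditions.

**Theorem 1.1.** *Assume one of the following conditions.*

* **(H1)** *For some $\delta>0$, $\displaystyle\liminf_{s\to\infty}\max_{[s,s+\delta]}\gamma<\infty$.*
* **(H2)** $\displaystyle\sup_{0\le a<b}\,(b-a)\Big(\tau\min_{[a,b]}\gamma-1\Big)=\infty$.
* **(H3)** *$n\ge3$ and $\displaystyle\int_1^\infty\gamma^*(s)^{-(n-2)/2}\,ds=\infty$.*

*Then (1.1) has a unique global classical solution*
$$(u,v)\in\big(C([0,\infty);W^{1,p_0}(\Omega))\cap C^{2,1}(\overline\Omega\times(0,\infty))\big)^2 .$$
*If $\gamma$ is bounded, then moreover*
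$$v(x,t)\le C\,(1+w(x,t))\le C'(1+t). \tag{1.2}$$

The hypotheses of (K1) and (K2) imply (H1), and that of (K3) implies (H2). Condition (H1) imposes nothing outside an arbitrarily sparse sequence of short intervals. The linear bound (1.2) improves the exponential bounds in [FS, XJ].

**Corollary 1.2.** *Solutions are global in each of the following cases.*

1. *$\gamma$ is bounded.*
2. *$\gamma'$ is bounded above, or bounded below, on the set $\{s:2<\tau\gamma(s)<3\}$. In particular, either of the conditions $\gamma'\le C(1+\gamma)$ and $\gamma'\ge-C(1+\gamma)$ suffices.*
3. *$n\ge3$ and $\gamma(s)=O\big((s\log s)^{2/(n-2)}\big)$ as $s\to\infty$.*

*Proof.* Case 1 gives (H1), and case 3 gives (H3). In case 2, suppose that (H2) fails. Then $\tau\gamma(s_j)<2$ along a sequence $s_j\to\infty$. If $\tau\gamma'\le L$ on the stated set, with $L>0$, then $\tau\gamma\le3$ on $[s_j,s_j+1/L]$. If $\tau\gamma'\ge-L$ there, then $\tau\gamma\le3$ on $[s_j-1/L,s_j]$. Either way (H1) holds. ∎

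**Theorem 1.3.** *The solution is global and $\sup_{t\ge0}(\|u(t)\|_\infty+\|v(t)\|_\infty)<\infty$ in each of the following cases.*

* **(a)** *$\inf\gamma>0$, and one of (H1)–(H3) holds.*
* **(b)** $\displaystyle\sup_{0\le a<b}\frac{b-a}{1+b}\min_{[a,b]}\gamma=\infty$.

For the motilities in Corollary 1.2, part (a) lowers the threshold in (K3) from $1/\tau$ to $0$. The assumption $\inf\gamma>0$ cannot be dropped from (a), since $\gamma(s)=e^{-s}$ admits unbounded solutions [FS, Theorem 1.2]. Part (b) allows $\inf\gamma=0$. It is a partial counterpart of the parabolic–elliptic result of [JL1].

None of the following examples is covered by (K1)–(K3).

| Motility | Conclusion |
|---|---|
| $e^{-s}+\frac2\tau\sin^2s$ | global, by (H1) |
| $e^{-s}+s^2\sin^2(e^s)$, $n=3$ | global, by (H3) |
| $\frac1{2\tau}+(1+s)^k\sin^2s$, $k>0$ | bounded, by (H2) and Theorem 1.3(a) |
| $e^{s\sin s}$ | bounded, by Theorem 1.3(b) |

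We do not prove global existence for completely arbitrary positive $\gamma$. We do show that $\|w(t)\|_\infty\le C(1+t)$ for every $\gamma$ (Proposition 3.2). By Theorem 1.1, finite-time blow-up would require oscillations of unbounded height and unbounded frequency: $\max_{[s,s+\delta]}\gamma\to\infty$ for every $\delta>0$, while every interval of some fixed length contains a point where $\tau\gamma<2$.

### Method

The value $v(x_0,t_0)$ is a sum, over length scales $R$, of contributions from the mass that was near $x_0$ at time $t_0-R^2$. The value $w(x_0,t_0)$ is the same sum for the mass present at time $t_0$. We show that a fixed fraction of the earlier mass is still present at $t_0$, provided the motility is bounded on a fixed fraction of the ball. This needs no lower bound on $\gamma$ and no comparison with $1/\tau$.

The function $w$ comes from [FJ], and the function $\psi$ of Section 4 from [JL2]. Integrating the first equation in time is a classical device in duality estimates. Monotonicity of the time integral was exploited for uniformly parabolic equations in [BDD]. The last step of Lemma 7.1 is De Giorgi's intermediate-value argument.

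## 2. Preliminaries

Rescaling time replaces $\gamma$ by $\tau\gamma$, so **we assume $\tau=1$**.

### Local theory

Amann's theory [A] gives a unique maximal classical solution on an interval $[0,T)$, with $u\ge0$ and $v>0$ for $t>0$. If $T<\infty$, then $u$ is unbounded. No monotonicity of $\gamma$ is needed; see [JLZ, Proposition 2.1] and [XJ, Theorem 2.1].

By restarting at a small positive time, we may assume that $u,v\in C^{2,1}(\overline\Omega\times[0,T))$ and $v_0>0$. Integration over $\Omega$ gives
$$\|u(t)\|_1,\ \|v(t)\|_1\le M_0:=\max\{\|u_0\|_1,\|v_0\|_1\}.$$

**Lemma 2.1.** *If $v$ is bounded on $\Omega\times[0,T)$, then so is $u$, and $T=\infty$.*

*Proof.* Modify $\gamma$ above $\sup v$ so that it stays positive and is eventually constant. By (K2), the modified problem has a unique global bounded solution. By uniqueness, this solution equals $(u,v)$ on $[0,T)$. ∎

### The heat kernel

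Let $P_s$ be the Neumann heat semigroup and $p_s(x,y)$ its symmetric kernel. We use the standard Gaussian bounds [EI, GS]. There is $K=K(\Omega)\ge1$ such that, for $x,y\in\overline\Omega$, $0<s\le1$ and $k=0,1,2$,

$$
p_s(x,y)\ge K^{-1}s^{-n/2}e^{-K|x-y|^2/s},\qquad |\nabla_x^kp_s(x,y)|\le Ks^{-(n+k)/2}e^{-|x-y|^2/(Ks)} . \tag{2.1}
$$

Since $p_s\ge\min p_1>0$ for $s\ge1$, we may assume that the lower bound holds for all $s>0$. With $\kappa=2K^2$, it follows that

$$
|\nabla_x^kp_s(x,y)|\le Cs^{-k/2}e^{-|x-y|^2/(2Ks)}\,p_{\kappa s}(x,y),\qquad 0<s\le1. \tag{2.2}
$$

For Lipschitz $g$ we have $\partial_sP_sg=-\int_\Omega\nabla_yp_s\cdot\nabla g\,dy$. Hence

$$
|P_hg-g|\le C\int_0^hs^{-1/2}P_{\kappa s}|\nabla g|\,ds,\qquad 0<h\le1. \tag{2.3}
$$

Given $x_0\in\overline\Omega$, write $B_R=\{x\in\Omega:|x-x_0|<R\}$, and let $\langle g\rangle_R$ be the mean of $g$ over $B_R$. For $R\le1$, the measure $|B_R|$ is comparable to $R^n$. So for $g\ge0$ and $L\ge1$, (2.1) gives

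$$
\langle g\rangle_R\le C_L\,P_{R^2}g(x),\qquad x\in\overline{B_{LR}}. \tag{2.4}
$$

Define
$$J_R=(1-R^2\Delta)^{-1}=\int_0^\infty e^{-a}P_{aR^2}\,da,\qquad J=J_1,\qquad m_R[g]=\langle J_Rg\rangle_R .$$
Thus $w=Ju$. Splitting the integral at $a=\varepsilon$ gives

$$
\|Jg\|_\infty\le\varepsilon\|g\|_\infty+C_\varepsilon\|g\|_1 . \tag{2.5}
$$

**Lemma 2.2.** *Let $g\ge0$ be bounded and let $0<s\le R^2\le1$. With constants depending only on $\Omega$, and on $L\ge1$ in (a):*

* **(a)** $J_Rg\ge c_L\,m_R[g]$ *on* $B_{LR}$.
* **(b)** $\langle P_sg\rangle_R+\langle P_sJ_Rg\rangle_R\le C\,m_R[g]$.
* **(c)** $P_sg(x_0)\le C(R^2/s)^{n/2}\,m_R[g]$.
* **(d)** $\int_0^1m_{\sqrt r}[g]\,dr\le C\,Jg(x_0)$.

*Proof.* The integral formula for $J_R$ gives $P_sJ_Rg\le eJ_Rg$. Taking $s=R^2$ and applying (2.4) to $J_Rg$ proves (a).

By (2.1), $J_R\mathbf 1_{B_R}\ge c$ on $B_R$. By symmetry of $J_R$,
$$\langle P_sg\rangle_R\le C\langle J_RP_sg\rangle_R\le Ce\,m_R[g],$$
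which proves (b).

For $x\in B_R$ and $a\in[\kappa,\kappa+1]$, (2.1) gives $p_s(x_0,y)\le C(R^2/s)^{n/2}p_{aR^2}(x,y)$. Multiply by $g(y)$, integrate in $y$, and average in $x$ and $a$ to get (c).

Finally, (2.4) gives $m_{\sqrt r}[g]\le CP_rJ_{\sqrt r}\,g(x_0)\le C\int_1^\infty e^{-a}P_{ar}g(x_0)\,da$. Therefore
$$\int_0^1m_{\sqrt r}[g]\,dr\le C\int_1^\infty\frac{e^{-a}}a\int_0^aP_bg(x_0)\,db\,da\le C\int_0^\infty e^{-b}P_bg(x_0)\,db,$$
which is (d). ∎

## 3. Estimates for an arbitrary motility

For $0\le t_1\le t_2<T$ put
$$F(t_1,t_2)=\int_{t_1}^{t_2}\gamma(v)u\,dt\ \ge0 .$$
This function of $x$ satisfies the Neumann condition and $-\Delta F(t_1,t_2)=u(t_1)-u(t_2)$. Hence

$$
F(t_1,t_2)-J_RF(t_1,t_2)=R^2J_Ru(t_1)-R^2J_Ru(t_2). \tag{3.1}
$$

For $\Lambda>0$, a **$\Lambda$-barrier on $[t_1,t_2]$** is a nonnegative function $q\in C(\overline\Omega\times[t_1,t_2])\cap C^{2,1}(\overline\Omega\times(t_1,t_2])$ such that
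$$q_t\ge\Delta q,\qquad \partial_\nu q=0,\qquad \gamma(v)\le\Lambda\ \text{ wherever }q<1 .$$

**Lemma 3.1.** *Let $q$ be a $\Lambda$-barrier on $[t_1,t_2]$, and let $h=t_2-t_1$. For every $\lambda>0$,*
$$
P_h\min\{F(t_1,t_2),\lambda\}\le\lambda q(t_2)+\int_0^hP_s\big[\Lambda u(t_2-s)+u(t_2)\big]\,ds . \tag{3.2}
$$

*Proof.* Let $Z\ge0$ solve the Neumann problem $Z_t-\Delta Z=\Lambda u+u(t_2)$ with $Z(t_1)=0$. Set
$$Y(t)=P_{t-t_1}\min\{F(t_1,t_2),\lambda\}-F(t,t_2)-Z(t)-\lambda q(t).$$
Then $Y(t_1)\le0$ and $\partial_\nu Y=0$. Since $(\partial_t-\Delta)F(t,t_2)=(1-\gamma(v))u-u(t_2)$, we have
$$Y_t-\Delta Y\le(\gamma(v)-1-\Lambda)u .$$
Wherever $Y>0$ we have $q<1$, so the right side is nonpositive there. Testing with $Y_+$ gives $Y\le0$. At $t=t_2$ this is (3.2). ∎

**Proposition 3.2.** *For every positive $\gamma$, the following hold on $[0,T)$ with constants independent of time.*

* **(a)** $\|F(t_1,t_2)\|_1\le C(1+t_2-t_1)$.
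* **(b)** $\|w(t)\|_\infty\le C(1+t)$.
* **(c)** $\|w(t)\|_\infty\le C\big(1+\sup_{s\le t}\|v(s)\|_\infty\big)$.
* **(d)** *If $\inf\gamma>0$, then* $\|w(t)\|_\infty\le C$.

*Proof.* Write $F=F(t_1,t_2)$.

(a) It suffices to treat $0<t_2-t_1\le1$. Let $M=2eM_0/|\Omega|$. Then $q=e^{t-t_1}v/M$ is a $\gamma^*(M)$-barrier, and $\int_\Omega q(t_2)\le|\Omega|/2$. In (3.2), take $\lambda$ to be the mean $\bar F$ of $F$ over $\Omega$, and integrate:
$$|\Omega|\bar F-\|F-\bar F\|_1\le\int_\Omega\min\{F,\bar F\}\le\tfrac12|\Omega|\bar F+(\gamma^*(M)+1)M_0 .$$
The $L^1$ estimate for the Neumann Laplacian gives $\|F-\bar F\|_1\le C\|\Delta F\|_1\le2CM_0$. Hence $\bar F\le C$.

(b) Identity (3.1) with $R=1$ reads

$$
F+w(t_2)=w(t_1)+JF. \tag{3.3}
$$

Together with (2.5) and (a), this yields

$$
\|F\|_\infty\le2\|w(t_1)\|_\infty+C(1+t_2-t_1). \tag{3.4}
$$

Taking $t_1=0$ in (3.3) and (3.4) proves (b).

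(c), (d) By (3.3), $w(t+1)\le w(s)+JF(t,t+1)$ for all $s\in[t,t+1]$. By (2.5), (3.4) and (a), it follows that
$$w(t+1)\le\int_t^{t+1}w\,ds+JF(t,t+1),\qquad \|JF(t,t+1)\|_\infty\le\varepsilon\|w(t)\|_\infty+C_\varepsilon .$$
The equation for $v$ gives $w=Jv_t+v$, so $\int_t^{t+1}w\,ds\le2\sup_{s\le t+1}\|v(s)\|_\infty$. If $\inf\gamma>0$, we also have $\int_t^{t+1}w\,ds\le JF(t,t+1)/\inf\gamma$. For small $\varepsilon$ we obtain
$$\|w(t+1)\|_\infty\le\tfrac12\|w(t)\|_\infty+C+2\sup_{s\le t+1}\|v(s)\|_\infty ,$$
and the last term can be omitted when $\inf\gamma>0$. Iterating, and using (b) for $t\le1$, proves (c) and (d). ∎

Sections 4, 6 and 7 prove the following statement.

**Proposition 3.3.** *Assume one of (H1)–(H3). If $w$ is bounded on $\Omega\times[0,T)$, then so is $v$.*

**Proof of global existence in Theorem 1.1, and of Theorem 1.3(a).** If $T<\infty$, or if $\inf\gamma>0$, then $w$ is bounded on $[0,T)$ by Proposition 3.2. By Proposition 3.3, $v$ is bounded. By Lemma 2.1, $u$ is bounded and $T=\infty$. ∎

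Theorem 1.3(b) is proved in Section 4, and (1.2) in Section 5.

## 4. Intervals of large motility

Let $W(t)=1+\sup_{s\le t}\|w(s)\|_\infty$.

**Lemma 4.1.** *Let $\|v_0\|_\infty\le a<b$, and suppose $\gamma\ge1+\mu$ on $[a,b]$ with $\mu>0$. If $\|v(t)\|_\infty$ first reaches $b$ at time $t_0<T$, then*
$$\mu(b-a)\le CW(t_0),$$
*where $C$ is independent of $a,b,\mu,t_0$.*

*Proof.* Let $\mathcal L=\partial_t-\Delta+1$. Let $\psi\ge0$ solve the Neumann problem $\mathcal L\psi=J[\gamma(v)u]$ with $\psi(0)=0$. In Duhamel's formula, write $(\gamma(v)u)(s)=-\partial_sF(s,t)$ and integrate by parts:
$$\psi(t)=e^{-t}P_tJF(0,t)+\int_0^te^{-(t-s)}P_{t-s}F(s,t)\,ds .$$
By (3.4), $\psi(t)\le CW(t)$. So $y=w-\psi$ satisfies $|y|\le D:=CW(t_0)$ on $[0,t_0]$. Since $w_t=J[\gamma(v)u]-\gamma(v)u$, we have $\mathcal Ly=(1-\gamma(v))u$.

Set $Y=\mu(v-a)+y-D$ on $[0,t_0]$. Then $Y(0)\le0$. Wherever $Y>0$ we have $a<v\le b$, and hence
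$$\mathcal LY=(\mu+1-\gamma(v))u-\mu a-D\le0 .$$
Testing with $Y_+$ gives $Y\le0$. At a point where $v(t_0)=b$, this gives $\mu(b-a)\le2D$. ∎

**Proof of Proposition 3.3 under (H2).** Choose intervals $[a_j,b_j]$ with $\mu_j(b_j-a_j)\to\infty$, where $\mu_j=\min_{[a_j,b_j]}\gamma-1$. Since $\gamma$ is locally bounded, $b_j\to\infty$. Replacing each interval by its upper half, we may assume $a_j\to\infty$. As $W$ is bounded, Lemma 4.1 shows that $v$ never reaches $b_j$ when $j$ is large. ∎

**Proof of Theorem 1.3(b).** In the same way, choose intervals with $a_j\to\infty$ and $\mu_j(b_j-a_j)/(1+b_j)\to\infty$. If $v$ reached $b_j$, then Lemma 4.1 and Proposition 3.2(c) would give $\mu_j(b_j-a_j)\le C(1+b_j)$. This fails for large $j$. So $v$ is bounded, and Lemma 2.1 applies. ∎

## 5. A backward estimate for the local mass

Fix $x_0\in\overline\Omega$ and write $m_R(t)=m_R[u(t)]$.

**Lemma 5.1.** *Let $0<t_2-t_1\le R^2\le1$ and $0<\theta\le1$. Suppose that for every $t\in[t_1,t_2)$ there is a $\Lambda$-barrier $q$ on $[t,t_2]$ with*
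$$|\{x\in B_R:q(x,t_2)\le\tfrac14\}|\ge\theta|B_R| .$$
*Then, with $C=C(\Omega)$,*
$$m_R(t_1)\le\frac C\theta\exp\Big(\frac{C\Lambda(t_2-t_1)}{\theta R^2}\Big)\,m_R(t_2).$$

*Proof.* By (2.1), there is $L=L(\Omega)$ such that $P_h\mathbf 1_{B_{LR}}\ge\frac12$ on $B_R$ for all $h\le R^2$. Fix $t\in[t_1,t_2)$, and put $h=t_2-t$ and $\lambda=c_LR^2m_R(t)$. By (3.1) and Lemma 2.2(a),
$$\min\{F(t,t_2),\lambda\}\ge\lambda\mathbf 1_{B_{LR}}-R^2J_Ru(t_2).$$
Insert this in (3.2). At the points of $B_R$ where $q(t_2)\le\frac14$, we get
$$\frac\lambda4\le R^2P_hJ_Ru(t_2)+\int_0^hP_s\big[\Lambda u(t_2-s)+u(t_2)\big]\,ds .$$
Integrate over these points and use Lemma 2.2(b):
$$\theta\,m_R(t)\le Cm_R(t_2)+\frac{C\Lambda}{R^2}\int_t^{t_2}m_R(s)\,ds .$$
Gronwall's inequality, applied backward from $t_2$, gives the claim. ∎

Now fix also $t_0\in(0,T)$. For $t\le t_0$ set
$$z=e^{t-t_0}v,\qquad f=e^{t-t_0}u .$$
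Then $z_t-\Delta z=f$ and $0\le f\le u$. In particular,

$$
z(t)=P_az(t-a)+\int_0^aP_sf(t-s)\,ds,\qquad 0\le a\le t. \tag{5.1}
$$

Define
$$V(\sigma)=P_\sigma z(t_0-\sigma)(x_0),\qquad 0\le\sigma\le t_0 .$$
Then $V(0)=v(x_0,t_0)$, and $V$ is nonincreasing because

$$
-V'(\sigma)=P_\sigma f(t_0-\sigma)(x_0). \tag{5.2}
$$

For $0<\sigma\le R^2\le1$, the bound $\|v\|_1\le M_0$ and Lemma 2.2(c) give

$$
V(\sigma)\le C\sigma^{-n/2},\qquad -V'(\sigma)\le C(R^2/\sigma)^{n/2}\,m_R(t_0-\sigma). \tag{5.3}
$$

**Proof of (1.2).** If $\gamma\le\Lambda$, then $q=0$ is a $\Lambda$-barrier. Lemma 5.1 and (5.3), with $R^2=\sigma$, give $-V'(\sigma)\le Cm_{\sqrt\sigma}(t_0)$. By Lemma 2.2(d),
$$v(x_0,t_0)\le V(\min\{1,t_0\})+Cw(x_0,t_0).$$
The first term is at most $\|v_0\|_\infty$ if $t_0\le1$, and is bounded by (5.3) otherwise. Proposition 3.2(b) completes the proof. ∎

With Lemma 2.1, this already proves global existence for every bounded motility.

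## 6. Estimates at small scales, and the case (H3)

In Sections 6 and 7 we assume that **$w$ is bounded on $\Omega\times[0,T)$**. Fix $0<t_*<\min\{1,T\}$. It suffices to bound $v(x_0,t_0)$ for $t_0\ge t_*$. Constants may now depend on $\sup w$ and $t_*$, but **never on $(x_0,t_0)$**.

**Lemma 6.1.** *Let $0\le t\le t_0$.*

* **(a)** *For $s>0$,* $\ \|P_sf(t)\|_\infty\le\|P_su(t)\|_\infty\le C/\min\{s,1\}$.
* **(b)** *For $0<a\le b\le1$,*
$$\|\nabla P_az(t)\|_\infty\le Ca^{-1/2},\qquad\|P_bz(t)-P_az(t)\|_\infty\le C\log(b/a).$$
* **(c)** *Let $0<a\le\min\{t,1\}$ and $x\in\overline\Omega$. For the probability measure $\pi=p_a(x,y)\,dy$,*
$$\operatorname{Var}_\pi z(t)\le C,\qquad\|\nabla z(t)\|_{L^{3/2}(\pi)}\le Ca^{-1/2}.$$

*Proof.* (a) Write $P_su=P_sw-\Delta P_sw$ and use (2.2) for $s\le1$. For $s>1$ use the semigroup property.

(b) By (a) and (2.2), $\|\nabla^kP_su\|_\infty\le C\min\{s,1\}^{-1-k/2}$ for $k=1,2$. The formula
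$$P_av(t)=e^{-t}P_{a+t}v_0+\int_0^te^{-s}P_{a+s}u(t-s)\,ds$$
then gives $\|\nabla^kP_az(t)\|_\infty\le Ca^{-k/2}$. The second inequality follows by integrating $\partial_aP_az=\Delta P_az$.

(c) For $s\le\kappa a$, part (a) gives $\|P_sf\|_\infty\le C/s$ and $\|P_sf\|_{L^1(\pi)}=P_{a+s}f(x)\le C/a$. By interpolation,
$$\|P_sf\|_{L^p(\pi)}\le Cs^{-1+1/p}a^{-1/p}.$$
The first term in (5.1) is $Ca^{-1/2}$-Lipschitz by (b), so its variance is bounded by (2.1). The second term has $L^2(\pi)$ norm at most $C\int_0^a(sa)^{-1/2}ds\le C$. This proves the variance bound. Similarly, (5.1) and (2.2) give
$$\|\nabla z(t)\|_{L^{3/2}(\pi)}\le Ca^{-1/2}+C\int_0^as^{-1/2}s^{-1/3}a^{-2/3}\,ds\le Ca^{-1/2}.\qquad∎$$

By (5.2), (5.3) and Lemma 6.1(a),

$$
-V'(\sigma)\le C/\sigma,\qquad V(\sigma)\le C\big(1+\log(1/\sigma)\big),\qquad 0<\sigma\le t_* . \tag{6.1}
$$

**Proof of Proposition 3.3 under (H3).** Let $\sigma_0=t_*/2$. For $R^2\le\sigma_0$, (5.1) and Lemma 6.1(a),(b) give
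$$P_{R^2}v(t_0)(x_0)\le P_{2R^2}z(t_0-R^2)(x_0)+C\le V(R^2)+C .$$
By (2.4), therefore,

$$
\langle v(t_0)\rangle_R\le C_1\big(V(R^2)+1\big). \tag{6.2}
$$

By (5.3), there is $j_0\ge0$, independent of $(x_0,t_0)$, with $V(\sigma_0)\le2^{j_0}$. Suppose that $v(x_0,t_0)>2^{N+1}$ for some $N>j_0$. For $j_0\le j\le N+1$, choose $r_j\in(0,\sigma_0]$ with $V(r_j)=2^j$. By (6.1),
$$r_{j-1}/r_j\ge e^{c2^j}$$
for a fixed $c>0$. Put $M_j=24eC_12^j$ and $\Lambda_j=\gamma^*(M_j)$ for $j>j_0$. Call $j$ *good* if $\Lambda_j\le e^{c2^j}$.

Let $j\in(j_0,N]$ be good, let $\sigma\in[r_{j+1},r_j]$, and set $R^2=\Lambda_j\sigma$. Then $r_{j+1}\le R^2\le r_{j-1}$, so $V(R^2)\le2^{j+1}$.

On $[t_0-\sigma,t_0]$ we have $v\le ez$, so $q=ez/M_j$ is a $\Lambda_j$-barrier on every subinterval. By (6.2), $\langle q(t_0)\rangle_R\le\frac18$. Hence $q(t_0)\le\frac14$ on at least half of $B_R$. Since $\Lambda_j\sigma/R^2=1$, Lemma 5.1 and (5.3) give
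$$-V'(\sigma)\le C\Lambda_j^{n/2}\,m_{\sqrt{\Lambda_j\sigma}}(t_0).$$
Integration over $[r_{j+1},r_j]$ yields
$$2^j\Lambda_j^{-(n-2)/2}\le C\int_{r_{j+1}}^{r_{j-1}}m_{\sqrt r}(t_0)\,dr .$$
Almost every $r$ lies in at most two of these intervals. So Lemma 2.2(d) gives

$$
\sum_{j_0<j\le N,\ j\text{ good}}2^j\Lambda_j^{-(n-2)/2}\le Cw(x_0,t_0)\le C. \tag{6.3}
$$

By (H3) and Cauchy condensation, the series $\sum_j2^j\Lambda_j^{-(n-2)/2}$ diverges. Its sum over the indices that are not good converges, because $n\ge3$. So the sum over the good indices diverges. This series does not depend on $(x_0,t_0)$, and hence (6.3) bounds $N$ uniformly. ∎

## 7. The case (H1)

We first show that $z$ is close to the level $V(\sigma)$ on a set of measure comparable to $\sigma^{n/2}$, at every time in $[t_0-\sigma,t_0]$.

**Lemma 7.1.** *For every $\eta>0$ there are $A\ge1$ and $\theta,\sigma_0>0$, independent of $(x_0,t_0)$ and with $A^2\sigma_0\le t_*/2$, such that the following holds. If $0<\sigma\le\sigma_0$, $R=A\sqrt\sigma$ and $t\in[t_0-\sigma,t_0]$, then*
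$$\big|\{x\in B_R:|z(x,t)-V(\sigma)|\le\eta\}\big|\ge\theta|B_R| .$$

*Proof.* Put $\ell=V(\sigma)$ and $d=t_0-t\in[0,\sigma]$. All semigroup times below, and $R^2$, are at most an $\eta$-dependent multiple of $\sigma$. We choose $\sigma_0$ last, so small that they are all at most $t_*/2$.

**Step 1.** We find $a_+$ and $a_-$, comparable to $\sigma$ with constants depending on $\eta$, such that

$$
P_{a_+}z(t)(x_0)\ge\ell-\eta/2,\qquad P_{a_-}z(t)(x_0)\le\ell+\eta/2 . \tag{7.1}
$$

Let $r\ge\sigma$ and $0<\varepsilon\le1$. Apply $P_{d+\varepsilon r}$ to (5.1) with $a=r-d$. By Lemma 6.1(b),

$$
\Big|P_{d+\varepsilon r}z(t)(x_0)-V(r)-\int_d^rP_{s+\varepsilon r}f(t_0-s)(x_0)\,ds\Big|\le C_2\,\varepsilon . \tag{7.2}
$$

With $\varepsilon=1$, this and Lemma 6.1(a) give

$$
P_{d+r}z(t)(x_0)\le V(r)+C_3 . \tag{7.3}
$$

For general $\varepsilon$ we estimate the integral in (7.2) more carefully. By Lemma 6.1(a), the range $s\le\varepsilon^2r$ contributes at most $C\varepsilon$. For $\varepsilon^2r\le s\le r$, the number $a=s+\varepsilon r$ lies in $[s,2s/\varepsilon]$. There is then a constant $N_\varepsilon\ge1$ such that
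$$p_a(x_0,y)\le N_\varepsilon\,p_s(x_0,y)+\varepsilon^2p_{\kappa a}(x_0,y).$$
Indeed, by (2.2) the second term suffices when $|y-x_0|\ge L_\varepsilon\sqrt a$ with $L_\varepsilon$ large. By (2.1), the first term suffices for the remaining $y$.

Since $a\ge\varepsilon r$, it follows that $P_af\le N_\varepsilon P_sf+C\varepsilon/r$ at $x_0$. Using (5.2) and (7.2), we obtain

$$
P_{d+\varepsilon r}z(t)(x_0)\le V(r)+C_4\,\varepsilon+N_\varepsilon\big(V(\varepsilon^2r)-V(r)\big), \tag{7.4}
$$

where $C_4\ge C_2$ is independent of $\varepsilon$.

Fix $\varepsilon<1$ with $C_4\varepsilon\le\eta/4$. By (7.2) with $r=\sigma$, we can take $a_+=d+\varepsilon\sigma$.

To find $a_-$, let $I=\lceil4C_3N_\varepsilon/\eta\rceil$ and $r_i=\varepsilon^{-2i}\sigma$ for $0\le i\le I$. There are two cases.

* If $V(r_{i-1})-V(r_i)\le\eta/(4N_\varepsilon)$ for some $i\ge1$, take $a_-=d+\varepsilon r_i$. This works by (7.4), since $V(r_i)\le\ell$.
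* Otherwise $V(r_I)\le\ell-C_3$, and $a_-=d+r_I$ works by (7.3).

**Step 2.** Let $\pi_\pm=p_{a_\pm}(x_0,y)\,dy$. By (7.1), the variance bound in Lemma 6.1(c), and Cantelli's one-sided Chebyshev inequality,
$$\pi_+\{z(t)\ge\ell-\eta\}\ge c_\eta,\qquad\pi_-\{z(t)\le\ell+\eta\}\ge c_\eta,\qquad c_\eta=\frac{\eta^2}{\eta^2+C}.$$
By (2.1), we can fix $A$ so large that $\pi_\pm(\Omega\setminus B_R)\le c_\eta/2$. The densities of $\pi_\pm$ are at most $C(\varepsilon\sigma)^{-n/2}$. Hence each of the sets
$$B_R\cap\{z(t)\ge\ell-\eta\},\qquad B_R\cap\{z(t)\le\ell+\eta\}$$
has measure at least $2\theta_1|B_R|$, for some $\theta_1=\theta_1(\eta)>0$.

**Step 3.** Let $S=B_R\cap\{|z(t)-\ell|\le\eta\}$. If $|S|\ge\theta_1|B_R|$, we are done. Otherwise, the truncation
$$\chi=\max\{-\eta,\min\{\eta,z(t)-\ell\}\}$$
takes each of the values $\pm\eta$ on a subset of $B_R$ of measure at least $\theta_1|B_R|$.

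For small $R$, the set $B_R$ is star-shaped with respect to a ball of radius comparable to $R$, uniformly in $x_0$. So the Poincaré inequality holds on $B_R$ with constant $CR$. By Hölder's inequality, (2.4) and Lemma 6.1(c),
$$2\eta\theta_1\le\big\langle|\chi-\langle\chi\rangle_R|\big\rangle_R\le CR\,\big\langle\mathbf 1_S|\nabla z(t)|\big\rangle_R\le C\big(|S|/|B_R|\big)^{1/3}.$$
This gives the required lower bound for $|S|$. ∎

**Proof of Proposition 3.3 under (H1).** By (H1), there are $\Lambda>0$ and a possibly smaller $\delta\in(0,1]$ such that the closed set
$$E=\{\ell\ge2\delta:\ \gamma\le\Lambda\text{ on }[\ell-2\delta,\ell+2\delta]\}$$
has infinite Lebesgue measure. Take $A,\theta,\sigma_0$ from Lemma 7.1 with $\eta=\delta/8$. By (6.1), we may decrease $\sigma_0$ so that

$$
(e^\sigma-1)(V(\sigma)+1)\le\delta,\qquad 0<\sigma\le\sigma_0. \tag{7.5}
$$

Consider any $\sigma\in(0,\sigma_0]$ with $\ell:=V(\sigma)\in E$, and let $R=A\sqrt\sigma$. For $t_0-\sigma\le t_1<t_2\le t_0$, define
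$$g=|z(t_1)-\ell|,\qquad q(t)=\frac1\delta\Big(P_{t-t_1}g+\int_0^{t-t_1}P_sf(t-s)\,ds\Big).$$

*The function $q$ is a $\Lambda$-barrier on $[t_1,t_2]$.* It is nonnegative, satisfies the Neumann condition, and $q_t-\Delta q=f/\delta\ge0$. By (5.1), $|z-\ell|\le\delta q$. So where $q<1$ we have $|z-\ell|<\delta$, and then $0\le v-z\le\delta$ by (7.5). Hence $|v-\ell|\le2\delta$ and $\gamma(v)\le\Lambda$ there.

*The function $q(t_2)$ is small on a fixed fraction of $B_R$.* Let $h=t_2-t_1\le R^2$. By (2.4) and Lemma 6.1(a),(c), for all $s>0$,
$$\langle P_sf\rangle_R\le C\|P_{R^2}f\|_\infty\le\frac C{R^2},\qquad \langle P_s|\nabla g|\rangle_R\le C\big\|P_{R^2}|\nabla z(t_1)|\big\|_\infty\le\frac CR .$$
With (2.3), this gives
$$\big\langle|\delta q(t_2)-g|\big\rangle_R\le C\sqrt h/R .$$
So there is an integer $k$, independent of $\sigma$ and $(x_0,t_0)$, such that for $h\le\sigma/k$,
$$\big|\{x\in B_R:|\delta q(t_2)-g|>\delta/8\}\big|\le\tfrac\theta2|B_R| .$$
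By Lemma 7.1, $g\le\delta/8$ on a subset of $B_R$ of measure at least $\theta|B_R|$. Therefore $q(t_2)\le\frac14$ on a subset of measure at least $\frac\theta2|B_R|$.

*Conclusion.* Divide $[t_0-\sigma,t_0]$ into $k$ equal intervals. Lemma 5.1 applies on each of them, so $m_R(t_0-\sigma)\le Cm_R(t_0)$. By (5.3),
$$-V'(\sigma)\le C\,m_{A\sqrt\sigma}(t_0)\qquad\text{whenever }0<\sigma\le\sigma_0\text{ and }V(\sigma)\in E .$$
Since $V$ is monotone, a change of variables and Lemma 2.2(d) give
$$\big|E\cap[V(\sigma_0),v(x_0,t_0)]\big|=\int_0^{\sigma_0}\mathbf 1_E(V(\sigma))\,\big(-V'(\sigma)\big)\,d\sigma\le Cw(x_0,t_0)\le C .$$
By (5.3), $V(\sigma_0)$ is bounded independently of $(x_0,t_0)$. As $E$ has infinite measure, $v(x_0,t_0)$ is bounded independently of $(x_0,t_0)$. ∎

This completes the proofs of Proposition 3.3 and of Theorems 1.1 and 1.3.
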